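\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Hypotheses}[Theorem]{Hypotheses}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\hD}{\widehat{\mathcal{D}}}
\newcommand{\go}{\mathring{g}}
\newcommand{\no}{\mathring{\nabla}}
\newcommand{\Mext}{M_{\mathrm{ext}}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\dv}{\operatorname{div}}
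\newcommand{\dO}{\partial^{*}\Omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Dirac boundary value problems and positive mass\\ below the Kaluza--Klein scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The positive mass theorem fails for manifolds asymptotic to $\R^n\times S^1$ when the circle bounds a disc. We prove that it holds for every spin manifold, whatever its topology and spin structure, provided the asymptotic region begins at a radius which is small compared with the length of the circle. The interior is only required to have non-negative scalar curvature, and the threshold depends only on the dimension and on a bi-Lipschitz bound in the asymptotic region. We also prove that the flat product maximises total mean curvature among all mean convex spin fill-ins, with non-negative scalar curvature, of a convex hypersurface times a long circle. Both results include rigidity and allow flat tori in place of circles.
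\end{abstract}

\tableofcontents

\section{Introduction}

Witten's proof of the positive mass theorem \cite{Witten81} requires a spinor which is parallel at infinity. In Kaluza--Klein theory, where space is asymptotic to $\R^n\times S^1$, the existence of such a spinor depends on the topology of the interior. If the circle bounds a disc then spinors are antiperiodic, the proof breaks down, and the theorem itself is false \cite{Witten82,BP,BH}. The counterexamples are the ``bubbles of nothing'', and they raise the question of how much of the positive mass theorem survives.

The known positivity theorems for scalar curvature avoid these examples by topological hypotheses. The spinor approach of Dai \cite{Dai04} and Minerbe \cite{Minerbe} assumes that the spin structure is periodic at infinity. The minimal surface approach assumes that the circle is incompressible \cite{LSZ}, or a related homological condition \cite{KW}. When bubbles are present there are lower bounds which may be negative, in terms of angle defects for toric metrics \cite{AKK}, and in terms of a Dirac capacity in recent work of Dai \cite{Dai26}.

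In this paper we show that negative mass requires room. Let $M$ be a spin manifold of non-negative scalar curvature, asymptotic to $\R^n\times S^1$ with $n\ge3$ and with circle length $\beta$, whose metric is uniformly equivalent to the flat one on $\{|x|\ge r_0\}\times S^1$. Theorem~\ref{T1} states that
\[
r_0\le c\,\beta\qquad\Longrightarrow\qquad m\ge0\;,
\]
with equality only for the flat product. Here $c>0$ depends only on $n$ and on the constant of uniform equivalence. The remaining compact part of $M$ may contain bubbles and black holes, and no bound is imposed on its volume, diameter, curvature or Poincar\'e constant. Such a condition on $r_0/\beta$ cannot be omitted, by the examples of \cite{BH}.

The method also applies to a quasi-local problem. York \cite{York} compared the Euclidean actions of the symmetric vacuum metrics with boundary $S^2\times S^1$, and found that ``hot flat space'' $B^3\times S^1$ is preferred when the circle is long, that is, at low temperature. Theorem~\ref{T2} shows that for long circles hot flat space has the largest total mean curvature among \emph{all} mean convex spin fill-ins of non-negative scalar curvature, with no assumption of symmetry or topology. It extends the Shi--Tam theorem \cite{ST} to this setting. Upper bounds for the total mean curvature of general fill-ins are given in \cite{Bar,FHH}; the point here is that the bound is attained. A rigidity theorem for small spherical caps, also valid for arbitrary fill-ins, is proved in \cite{ZZ}.

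We do not obtain the optimal thresholds, and in particular we do not reach York's transition temperature. Non-spin manifolds are not treated.

The idea of the proof is explained in \S\ref{S2}. Antiperiodic spinors are compared with plane waves, using a magnetic potential which is built from the spinor itself. The resulting error terms are quadratic in the distance $q$ of the spinor from a certain cone, whose properties are collected in \S\ref{S3}. The key step is a Poincar\'e inequality for $q$ with a \emph{universal} constant, proved in \S\ref{S4}. To obtain it we add to the Dirac operator an absorbing potential, supported on a set which minimises perimeter minus a multiple of volume. Such sets are the $\mu$-bubbles of Gromov \cite{Gromov}, and absorbing potentials are familiar from the work of Cecchini and Zeidler \cite{CZ}. We use only the minimising property, so no regularity theory and no restriction on the dimension are needed. The potential is discontinuous, and we rely on the existence theory for rough coefficients of Bartnik and Chru\'sciel \cite{BC}.

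The interior estimate is completed in \S\ref{S5}. In \S\ref{S6} we choose a gauge in the asymptotic region, and the two positive mass theorems are proved in \S\ref{S7}.

\section{The model problem}\label{S2}

Throughout, $n\ge3$, $k\ge1$ and $N=n+k$. We let $T=\R^k/\Gamma$ be a flat torus, $\go$ the flat metric on $\R^n\times T$, and $r=|x|$ the radius in $\R^n$. Manifolds of dimension $N$ are connected and spin. The scalar curvature is $R(g)$, the outer unit normal to a boundary is $\nu$, and the mean curvature is $H=\dv\nu$, so that Euclidean balls have $H>0$.

Clifford multiplication on the complex spinor bundle $S$ is written $\gamma(v)$, with $\gamma(v)^2=-|v|^2$, and $\gamma_a=\gamma(e_a)$ in an orthonormal frame. The real part of the Hermitian product is $\ip{\cdot}{\cdot}$, and $\cD=\gamma_a\nabla_a$. The same notation is used on direct sums of copies of $S$. For an $H^1$ field $\Psi$ on a compact manifold $K$, the Schr\"odinger--Lichnerowicz identity reads
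\begin{equation}\label{SL}
\int_K\left(|\nabla\Psi|^2-|\cD\Psi|^2+\tfrac14R(g)|\Psi|^2\right)=\oint_{\partial K}\ip{\Psi}{\cA\Psi}\;,\qquad \cA=\nabla_\nu+\gamma(\nu)\cD\;,
\end{equation}
where the right side is the pairing of $H^{1/2}$ with $H^{-1/2}$. The operator $\cA+\frac12H$ is the intrinsic Dirac operator of the boundary. It is symmetric and anticommutes with $\gamma(\nu)$, so it interchanges the ranges of the projections
\[
P_\pm=\tfrac12\left(1\pm i\gamma(\nu)\right)\;.
\]
A boundary component on which $P_+\Psi=0$ or $P_-\Psi=0$ therefore contributes $-\frac12\oint H|\Psi|^2$ to \eqref{SL}. The identity remains valid for a Lipschitz metric obtained by gluing two smooth pieces along a hypersurface on which the induced metrics and mean curvatures agree, since the two additional boundary terms cancel.

We will use the following special case of the results in \cite[Corollary~7.4, Proposition~8.3, Lemma~8.6, Theorem~8.8 and \S10]{BC}.

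\begin{Theorem}[Bartnik--Chru\'sciel]\label{TBC}
Let $M$ be complete with compact boundary, and with a locally Lipschitz metric which is smooth near $\partial M$. Let $\cL$ be the sum of $\cD$ and a bounded measurable endomorphism. On each boundary component choose one of the projections $P_\pm$, and call it $P$. The adjoint problem is $\cL^\dagger\psi=0$, $(1-P)\psi=0$.
\begin{enumerate}
\item Suppose $M$ is compact and the adjoint problem has no non-zero $H^1$ solution. Then $\cL\psi=0$, $P\psi=P\psi_0$ has an $H^1$ solution for every smooth $\psi_0$.
\item Suppose $M$ is non-compact with smooth metric, and $\no$ is a smooth metric connection such that $\cL-\gamma_a\no_a$ has compact support. Let $\HH$ be the completion of the compactly supported smooth fields in the norm $\|\no\psi\|_{L^2}$, and suppose this norm controls the $L^2$ norm on some non-empty open set. Suppose that for some compact $K'$,
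\[
\|\no\psi\|_{L^2}\le C\left(\|\cL\psi\|_{L^2}+\|\psi\|_{L^2(K')}\right)
\]
for all $\psi\in\HH$ with $P\psi=0$, and likewise for $\cL^\dagger$ and $1-P$. If the adjoint problem has no non-zero solution in $\HH$, then $\cL\psi=\varphi$, $P\psi=0$ has a solution $\psi\in\HH$ for every $\varphi\in L^2$.
\end{enumerate}
\end{Theorem}

Now consider $U\times T$, where $U$ is a simply connected domain or hypersurface in $\R^n$. A spin structure is determined by a character $\Gamma\to\{\pm1\}$, which gives the periodicity of spinors in the Cartesian frame. Write the character as $l\mapsto e^{i\xi\cdot l}$, with $\xi\in\R^k$ as short as possible, and put
\begin{equation}\label{lambda}
\lambda=|\xi|\;.
\end{equation}
We choose a Cartesian coordinate $y$ on $\R^k$ such that $\xi\cdot z=\lambda y$. For a circle of length $\beta$ we have $\lambda=0$ or $\lambda=\pi/\beta$. If $\lambda>0$ there are no parallel spinors, and the natural substitutes are the plane waves $e^{i\lambda y}\phi$ with $\phi$ constant.

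It will be important to use all polarisations at once. Let $S_0$ be the spin module and $p$ its complex dimension. Choose a unitary basis $\phi_1,\dots,\phi_p$ with $i\gamma(\partial_y)\phi_j=\epsilon_j\phi_j$, $\epsilon_j=\pm1$. From now on $\Psi$ is a section of $S^{\oplus p}$, and $\epsilon$ is the endomorphism which multiplies the $j$-th component by $\epsilon_j$. It is parallel and symmetric, and it commutes with Clifford multiplication. Put
\[
\Phi=p^{-1/2}(\phi_1,\dots,\phi_p)\;,\qquad \Psi_0=e^{i\lambda y}\Phi\;.
\]
In flat space $\Psi_0$ satisfies both of the equations
\begin{equation}\label{two}
\cD\Psi=i\lambda\gamma(dy)\Psi\;,\qquad\qquad \cD\Psi=\lambda\epsilon\Psi\;.
\end{equation}
The first is Witten's equation in another gauge, and it cannot be continued into a region where the circle is contractible. The second makes sense everywhere, but it produces the negative term $-\lambda^2|\Psi|^2$ in \eqref{SL}. This term has to be cancelled exactly against the kinetic energy of the wave.

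To do so, define the quadratic quantities
\begin{equation}\label{bil}
X_a=\ip{\Psi}{i\gamma_a\epsilon\Psi}\;,\qquad Y_a=\ip{\Psi}{i\gamma_a\Psi}\;,\qquad \sigma_{ab}=\ip{\Psi}{i\gamma_a\gamma_b\Psi}=-\sigma_{ba}\;.
\end{equation}
For any real one-form $\omega$ put $\hn=\nabla-i\lambda\omega$ and $\hD=\gamma_a\hn_a$. Then
\begin{equation}\label{Gordon}
|\nabla\Psi|^2-|\cD\Psi|^2=|\hn\Psi|^2-|\hD\Psi|^2+\lambda\,\omega_b\nabla_a\sigma_{ab}\;.
\end{equation}
Indeed $|\hn\Psi|^2-|\hD\Psi|^2=\sum_{a\ne b}\ip{\hn_a\Psi}{\gamma_a\gamma_b\hn_b\Psi}$. On expanding this in $\lambda$, the quadratic term vanishes by antisymmetry, and the linear term is
\[
-2\lambda\sum_{a\neq b}\omega_b\ip{\nabla_a\Psi}{i\gamma_a\gamma_b\Psi}=-\lambda\,\omega_b\nabla_a\sigma_{ab}\;.
\]
The identity \eqref{Gordon} is a form of the Gordon decomposition of the Dirac current. In the interior we will take $\omega=X/|\Psi|^2$, which equals $dy$ for the plane wave.

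\section{Pointwise estimates}\label{S3}

Let $\cC\subset S_0^{\oplus p}$ be the closed cone $\mathbb{C}\cdot\Spin(N)\Phi$, and define
\[
q=\operatorname{dist}(\Psi,\cC)\le|\Psi|\;,\qquad \omega_\Psi=X/|\Psi|^2\;,
\]
with $\omega_\Psi=0$ where $\Psi=0$. Both are independent of the spin frame, and $|\omega_\Psi|\le1$. In \S\S\ref{S3}--\ref{S5}, constants $C$ depend only on $N$.

\begin{Lemma}\label{Lalg}
On $\cC$ we have $Y=0$ and $\sigma=0$. For all $\Psi,\Psi'$ and all $s>0$,
\begin{gather}
|\sigma|\le C|\Psi|\,q\;,\qquad \left|\left(\epsilon-i\gamma(\omega_\Psi)\right)\Psi\right|\le Cq\;,\label{alg1}\\
|\Psi|\,|\omega_\Psi-\omega_{\Psi'}|\le C|\Psi-\Psi'|\;,\label{alg2}\\
(1+s)|Y|\le|\Psi|^2+s(2+s)\,q^2\;.\label{alg3}
\end{gather}
\end{Lemma}

\begin{proof}
At $\Phi$ the components of $Y$ and $\sigma$ are multiples of the traces of $\gamma_a$ and of $\gamma_a\gamma_b$, $a\ne b$, which vanish. Since $\epsilon\Phi=i\gamma(\partial_y)\Phi$, we also have $\omega_\Phi=dy$ and $(\epsilon-i\gamma(\omega_\Phi))\Phi=0$. By equivariance, $Y$, $\sigma$ and $(\epsilon-i\gamma(\omega_\Psi))\Psi$ vanish on all of $\cC$. The maps
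\[
\Psi\longmapsto \sigma/|\Psi|\;,\qquad \left(\epsilon-i\gamma(\omega_\Psi)\right)\Psi\;,\qquad |\Psi|\,\omega_\Psi
\]
are homogeneous of degree one and smooth away from the origin, hence Lipschitz. This gives \eqref{alg1} and \eqref{alg2}.

For \eqref{alg3}, fix a unit vector $v$ and let $A_\pm$ be the lengths of the components of $\Psi$ in the two eigenspaces of $i\gamma(v)$. Then $Y(v)=A_+^2-A_-^2$. For points of $\cC$ the two lengths agree, so $|A_+-A_-|\le\sqrt2\,q$. Therefore
\begin{align*}
(1+s)|Y(v)|&\le\tfrac12(A_++A_-)^2+\tfrac12(1+s)^2(A_+-A_-)^2\\
&=|\Psi|^2+\tfrac12s(2+s)(A_+-A_-)^2\le|\Psi|^2+s(2+s)q^2\;.\qedhere
\end{align*}
\end{proof}

\begin{Lemma}\label{LKato}
Let $\Psi\in H^1_{\rm loc}$, and let $\hn=\nabla-i\lambda\omega$ for any bounded real one-form $\omega$. Let $F$ be a Lipschitz, $\Spin(N)$-equivariant map from $S_0^{\oplus p}$ to a space of tensors, with $F(e^{it}\Psi)=F(\Psi)$. Then almost everywhere, for all vectors $v$,
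\begin{equation}\label{chain}
|\nabla_vF(\Psi)|\le\operatorname{Lip}(F)\,|\hn_v\Psi|\;.
\end{equation}
In particular the gradients of $|\Psi|$ and $q$ are bounded by $|\hn\Psi|$, and $|\Psi|\,|\nabla\omega_\Psi|\le C|\hn\Psi|$ where $\Psi\ne0$. Moreover,
\begin{equation}\label{Kato}
|\nabla q|^2\le\frac{N}{N+1}\left(|\hn\Psi|^2+|\hD\Psi|^2\right)\;.
\end{equation}
\end{Lemma}

\begin{proof}
In a local spin frame, $\hn_v\Psi=\partial_v\Psi+\Lambda\Psi$ at a given point, with $\Lambda\in\mathfrak{spin}(N)\oplus i\R$. Let $\Psi(t)$ be the restriction of $\Psi$ to the coordinate line through that point with tangent $v$. At almost every point $\Psi(t)$ and $F(\Psi(t))$ are differentiable at $t=0$. By equivariance, $\hn_v\Psi$ and $\nabla_vF(\Psi)$ are then the derivatives of $e^{t\Lambda}\Psi(t)$ and $F(e^{t\Lambda}\Psi(t))$. This gives \eqref{chain} for a countable dense set of directions, hence for all. The bound on $\nabla\omega_\Psi$ follows by taking $F=|\Psi|\omega_\Psi$ and $F=|\Psi|$.

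Inequality \eqref{Kato} is a refined Kato inequality. Choose $e_1$ along $\nabla q$, so $|\nabla q|\le|\hn_1\Psi|$. Since $|\hn_1\Psi|\le|\hD\Psi|+\sum_{a>1}|\hn_a\Psi|$, the Cauchy--Schwarz inequality gives
$|\hn_1\Psi|^2\le N(|\hD\Psi|^2+|\hn\Psi|^2-|\hn_1\Psi|^2)$.
\end{proof}

\section{A universal Poincar\'e inequality}\label{S4}

The interior of our manifold may contain a large region behind a narrow neck, so there is no uniform Poincar\'e inequality for functions. We remove the effect of such regions by absorbing the spinor there. The following notation is in force in this section and the next.

\begin{Hypotheses}\label{H}
$K$ is compact, and its boundary is the disjoint union of closed hypersurfaces $\Sigma$ and $\Sigma'$, where $\Sigma'$ may be empty. The metric is either smooth, or glued from two smooth pieces along an interior hypersurface as in \S\ref{S2}. A constant $s=s(N)\in(0,\frac13)$ is fixed such that
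\begin{equation}\label{s}
\frac{2+s}{2(1-s)^2}\cdot\frac{N}{N+1}\le\frac1{1+s^2}\;.
\end{equation}
For a given $\mu>0$ we put $h=2s(1-s)\mu$ and $\delta=s^3$.
\end{Hypotheses}

For a set $\Omega\subset K$ of finite perimeter, let $\dO$ be its reduced boundary in the open manifold obtained from $K$ by deleting $\Sigma'$ and attaching a collar along $\Sigma$. Thus contact with $\Sigma$ is counted and contact with $\Sigma'$ is not. Write $\cH$ for $(N-1)$-dimensional Hausdorff measure. By compactness and lower semicontinuity \cite{Maggi}, there is a set $\Omega\subset K$, possibly empty, which minimises
\[
\cH(\dO)-h\operatorname{vol}(\Omega)\;.
\]
We fix such a set.

\begin{Lemma}\label{Lcut}
Every non-negative $f\in W^{1,1}(K)$ has a trace on $\dO$, and
\begin{align}
\oint_{\dO}f&\le\int_\Omega\left(|\nabla f|+hf\right)\;,\label{in}\\
\oint_{\dO}f&\le\int_{K\setminus\Omega}\left(|\nabla f|-hf\right)+\oint_\Sigma f\;.\label{out}
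\end{align}
\end{Lemma}

\begin{proof}
Suppose first that $f$ is Lipschitz, put $K_t=\{f>t\}\subset K$, and represent $\Omega$ by its points of density one. For almost every $t>0$, comparison of $\Omega$ with $\Omega\setminus K_t$ gives
\[
\cH(\dO\cap K_t)\le\cH(\Omega\cap\{f=t\})+h\operatorname{vol}(\Omega\cap K_t)\;,
\]
and comparison with $\Omega\cup K_t$ gives
\[
\cH(\dO\cap K_t)\le\cH(\{f=t\}\setminus\Omega)+\cH(\Sigma\cap K_t)-h\operatorname{vol}(K_t\setminus\Omega)\;.
\]
Integrate over $t$ and use the coarea formula. Applied to $|f|$, \eqref{in} shows that the trace extends continuously to $W^{1,1}(K)$, and the general case follows by approximation.
\end{proof}

We consider fields $\Psi\in H^1(K)$ which satisfy, with one choice of sign,
\begin{equation}\label{core}
\cD\Psi=\left(\lambda\epsilon\pm i\mu1_\Omega\right)\Psi\quad\text{in }K\;,\qquad i\gamma(\nu)\Psi=\pm\Psi\quad\text{on }\Sigma'\;.
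\end{equation}
The two signs give mutually adjoint problems. No condition is imposed on $\Sigma$. On $K$, the symbols $\hn$ and $\hD$ will always refer to $\omega=\omega_\Psi$.

\begin{Proposition}\label{PP}
Every solution of \eqref{core} satisfies
\begin{multline}\label{Poinc}
(1+\delta)\mu^2\int_\Omega|\Psi|^2+\delta\mu^2\int_Kq^2\\
\le(1-\delta)\int_K|\hn\Psi|^2+\int_{K\setminus\Omega}|\hD\Psi|^2+\mu\oint_\Sigma q^2\;.
\end{multline}
\end{Proposition}

\begin{proof}
The field $Y$ lies in $W^{1,1}$, and
\[
\dv Y=2\ip{\Psi}{i\cD\Psi}=\mp2\mu1_\Omega|\Psi|^2\;,\qquad Y(\nu)=\pm|\Psi|^2\quad\text{on }\Sigma'\;.
\]
Put $I=\int_\Omega|\Psi|^2$. In the divergence theorem on $\Omega$ the term from $\Sigma'$ has a favourable sign, so $2\mu I\le\oint_{\dO}|Y|$. With $b=s(2+s)\mu\le\mu$, \eqref{alg3} now gives
\begin{equation}\label{P1}
2(1+s)\mu^2I\le\mu\oint_{\dO}|\Psi|^2+b\oint_{\dO}q^2\;.
\end{equation}
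We estimate the first term from inside $\Omega$ and the second from outside. By \eqref{in},
\begin{align}
\mu\oint_{\dO}|\Psi|^2&\le\int_\Omega2\mu|\Psi|\,|\hn\Psi|+\mu hI\nonumber\\
&\le\frac1{1+s^2}\int_\Omega|\hn\Psi|^2+(1+2s-s^2)\mu^2I\;.\label{P2}
\end{align}
By \eqref{out},
\begin{align}
b\oint_{\dO}q^2&\le\int_{K\setminus\Omega}\left(2bq|\nabla q|-bhq^2\right)+b\oint_\Sigma q^2\nonumber\\
&\le\int_{K\setminus\Omega}\left(\frac{b}{(1-s)h}|\nabla q|^2-sbh\,q^2\right)+\mu\oint_\Sigma q^2\;.\label{P3}
\end{align}
The coefficient of $|\nabla q|^2$ is $(2+s)/(2(1-s)^2)$. Although this exceeds one, \eqref{Kato} and \eqref{s} bound the term by $(1+s^2)^{-1}|\hn\Psi|^2+|\hD\Psi|^2$. Inserting \eqref{P2} and \eqref{P3} in \eqref{P1} yields
\[
(1+s^2)\mu^2I+sbh\int_{K\setminus\Omega}q^2\le\frac1{1+s^2}\int_K|\hn\Psi|^2+\int_{K\setminus\Omega}|\hD\Psi|^2+\mu\oint_\Sigma q^2\;.
\]
This implies \eqref{Poinc}, because $q\le|\Psi|$, $s^2\ge2\delta$, $sbh\ge\delta\mu^2$ and $(1+s^2)^{-1}\le1-\delta$.
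\end{proof}

\section{The Schr\"odinger--Lichnerowicz estimate}\label{S5}

Given a bounded real one-form $\vartheta$ on $\Sigma$, define
\begin{equation}\label{B}
B_\vartheta(\Psi)=\oint_\Sigma\left(\ip{\Psi}{\cA\Psi}-\lambda\,\sigma(\nu,\vartheta)\right)\;.
\end{equation}
This is the boundary term of \eqref{SL} with $\nabla$ replaced by $\nabla-i\lambda\vartheta$. The pull-back of a one-form $\alpha$ to $\Sigma$ is written $\alpha^\top$.

\begin{Proposition}\label{PSL}
There is $c_1=c_1(N)>0$ with the following property. Under Hypotheses~\ref{H}, suppose $R(g)\ge0$ in $K$, $H\ge0$ on $\Sigma'$, and $0\le\lambda\le c_1\mu$. Then every solution of \eqref{core} satisfies
\begin{equation}\label{main}
B_\vartheta(\Psi)\ge\frac\delta2\int_K|\hn\Psi|^2-2\mu\oint_\Sigma\left(q^2+|\Psi|^2|\omega_\Psi^\top-\vartheta|^2\right)\;.
\end{equation}
\end{Proposition}

\begin{proof}
Write $\omega=\omega_\Psi$. The vector $\sigma_{ab}\omega_b$ is a $C^1$ function of $\Psi$, homogeneous of degree two, so it lies in $W^{1,1}(K)$. Its divergence is $\omega_b\nabla_a\sigma_{ab}+\sigma_{ab}\nabla_a\omega_b$ where $\Psi\ne0$, and vanishes almost everywhere else. Its normal component vanishes on $\Sigma'$, where
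\[
\sigma(\nu,e_b)=\ip{i\gamma(\nu)\Psi}{\gamma_b\Psi}=\pm\ip{\Psi}{\gamma_b\Psi}=0\;.
\]
Thus \eqref{SL}, \eqref{Gordon} and the curvature conditions give
\begin{equation}\label{SL1}
B_\vartheta(\Psi)\ge\int_K\left(|\hn\Psi|^2-|\hD\Psi|^2-\lambda\,\sigma_{ab}\nabla_a\omega_b\right)+\lambda\oint_\Sigma\sigma(\nu,\omega^\top-\vartheta)\;.
\end{equation}
By \eqref{core}, $\hD\Psi=\lambda(\epsilon-i\gamma(\omega))\Psi\pm i\mu1_\Omega\Psi$. Hence \eqref{alg1} shows that
\[
|\hD\Psi|\le(1+Cc_1)\mu|\Psi|\quad\text{on }\Omega\;,\qquad |\hD\Psi|\le Cc_1\mu q\quad\text{on }K\setminus\Omega\;,
\]
and \eqref{alg1} with Lemma~\ref{LKato} shows that
\[
\lambda|\sigma_{ab}\nabla_a\omega_b|\le C\lambda q|\hn\Psi|\le Cc_1\left(|\hn\Psi|^2+\mu^2q^2\right)\;.
\]
If $c_1$ is small, Proposition~\ref{PP} therefore implies
\[
\int_K|\hD\Psi|^2+\frac\delta2\mu^2\int_Kq^2\le(1-\delta)\int_K|\hn\Psi|^2+\mu\oint_\Sigma q^2\;,
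\]
and the volume integral in \eqref{SL1} is at least $\frac\delta2\int_K|\hn\Psi|^2-\mu\oint_\Sigma q^2$. Finally, for small $c_1$ the last integrand in \eqref{SL1} is bounded by
\[
C\lambda q|\Psi|\,|\omega^\top-\vartheta|\le\mu\left(q^2+|\Psi|^2|\omega^\top-\vartheta|^2\right)\;.\qedhere
\]
\end{proof}

\section{The asymptotic region}\label{S6}

\begin{Definition}\label{DKK}
A smooth Riemannian manifold $(M,g)$ has a \emph{Kaluza--Klein end with constants $(r_0,\eta)$} if it contains a closed subset $\Mext\simeq\{r\ge r_0\}\times T$, disjoint from $\partial M$ and with relatively compact complement, on which
\begin{equation}\label{bilip}
\eta\,\go\le g\le\eta^{-1}\go\;,
\end{equation}
and if $R(g)\in L^1$ and $|g-\go|+r|\partial g|=O(r^{-\tau})$ for some $\tau>(n-2)/2$. The mass is
\[
m=\frac1{16\pi}\lim_{\rho\to\infty}\oint_{r=\rho}\left(\partial_bg_{ab}-\partial_ag_{bb}\right)dS^a\;,
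\]
where the indices run over all $N$ Cartesian coordinates.
\end{Definition}

Condition \eqref{bilip} is the analogue of weak asymptotic flatness in \cite[\S9]{BC}. The decay conditions serve to define the mass, and the constants in them will not enter any estimate. In this section we take $r_0=1$, and constants $C$ depend only on $n$, $k$ and $\eta$. In particular they do not depend on $T$.

Let $\Sigma_\rho=\{r=\rho\}$. For $1\le\rho\le2$ and $w\in H^1_{\rm loc}$ with $w/r\in L^2$, integration of $\partial_r(r^{n-2}w^2)$ along rays gives the Hardy inequality
\begin{equation}\label{Hardy}
\oint_{\Sigma_\rho}w^2+\int_{r>\rho}\frac{w^2}{r^2}\le C\int_{r>\rho}|\nabla w|^2\;.
\end{equation}

To use \eqref{main} we need a closed form $\vartheta$ which is close to $\omega_\Psi$. The form $dy$ will not do, since it may be far from parallel even when $g$ is flat. Moreover $\vartheta$ enters the equation for $\Psi$, so it must be chosen first. Let $\cV$ be the set of one-forms $\alpha$ on $\Mext$ such that
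\[
|\alpha|\le1\;,\qquad\nabla\alpha\in L^2\;,\qquad(\alpha-dy)/r\in L^2\;.
\]

\begin{Lemma}\label{Lgauge}
There are $\rho\in[1,2]$ and a Lipschitz function $f$ on $\Sigma_\rho$ such that $\vartheta=dy+df$ satisfies $|\vartheta|\le C$ and
\begin{equation}\label{gauge}
\oint_{\Sigma_\rho}|\alpha^\top-\vartheta|^2\le C\int_{\Mext}|\nabla\alpha|^2\qquad\text{for all }\alpha\in\cV\;.
\end{equation}
\end{Lemma}

\begin{proof}
The set $\cV$ is convex and contains $dy/|dy|$. By \eqref{Hardy}, applied to the length of a difference of two elements, the direct method gives $\alpha\in\cV$ which minimises $\int_{\Mext}|\nabla\alpha|^2$. Let $e_0$ be the minimum. By \eqref{Hardy} again, it suffices to prove \eqref{gauge} for this minimiser. We have $\int|d\alpha|^2\le Ce_0$, and by \eqref{bilip} we may use the flat metric from now on.

Give $Z=S^{n-1}\times T$ the product metric with the unit sphere, and let $\|\cdot\|$ be the norm of $L^2(Z)$. Let $\alpha_r$ be the pull-back of $\alpha-dy$ to $\Sigma_r\simeq Z$, and $\zeta_r$ its component orthogonal to the exact forms. A bar will denote the average over $SO(n)$. Averaging commutes with $d$ and with the Hodge decomposition. Since $n\ge3$, it is the orthogonal projection onto the one-forms pulled back from $T$.

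The Hodge Laplacian of $S^{n-1}$ is at least $n-2$ on one-forms, and at least $n-1$ on functions of mean zero. The Hodge Laplacian of $Z$ is therefore at least one on one-forms of zero average. Since $\zeta_r-\bar\zeta_r$ is coclosed,
\[
\|\zeta_r-\bar\zeta_r\|\le\|d(\zeta_r-\bar\zeta_r)\|\le\|d\alpha_r\|
\]
for almost every $r$. We choose $\rho\in[1,2]$ such that this holds and $\|d\alpha_\rho\|^2\le Ce_0$.

Next, $\partial_r\alpha_r$ differs from the pull-back of $d\alpha(\partial_r,\cdot)$ by an exact form. Averaging retains only the components along $T$, whose length does not involve $r$. Thus $\|\partial_r\bar\zeta_r\|\le\|\,|d\alpha|_{\go}\|$, and similarly $\|\bar\zeta_r\|\le\|\,|\alpha-dy|_{\go}\|$. The last quantity tends to zero along a sequence $r\to\infty$, because $(\alpha-dy)/r\in L^2$. Hence
\[
\|\bar\zeta_\rho\|^2\le\left(\int_1^\infty r^{1-n}dr\right)\int_{\Mext}|d\alpha|^2\le Ce_0\;.
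\]
We conclude that $\alpha_\rho=df_0+\zeta_\rho$, with $f_0\in H^1(Z)$ and $\|\zeta_\rho\|^2\le Ce_0$.

It remains to replace $f_0$ by a Lipschitz function, which is done by the standard maximal function truncation. Since $Z$ has non-negative Ricci curvature, it satisfies the doubling condition and the $L^1$ Poincar\'e inequality on balls with constants depending only on the dimension \cite{Buser}. The maximal operator $\cM$ is therefore bounded on $L^2(Z)$, and outside a null set \cite[Theorem~3.2]{HK}
\[
|f_0(z)-f_0(z')|\le C\operatorname{dist}(z,z')\left(\cM|df_0|(z)+\cM|df_0|(z')\right)\;.
\]
As $|\alpha_\rho|\le C$, the function $f_0$ is $C$-Lipschitz on almost all of $Z_1=\{\cM|\zeta_\rho|\le1\}$. Let $f$ be a $C$-Lipschitz extension to $Z$. Then $\alpha_\rho-df$ equals $\zeta_\rho$ almost everywhere on $Z_1$. It is bounded by $C$ on $Z\setminus Z_1$, which has measure at most $C\|\zeta_\rho\|^2$. Thus $\|\alpha_\rho-df\|^2\le Ce_0$.
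\end{proof}

\section{Positive mass theorems}\label{S7}

In the following statement $\lambda$ is the number \eqref{lambda} of the spin structure induced on the end. For a circle of length $\beta$ the smallness condition holds, for either spin structure, when $r_0\le c_0\beta/\pi$.

\begin{Theorem}\label{T1}
For each $n\ge3$, $k\ge1$ and $\eta\in(0,1]$ there is $c_0>0$ with the following property. Let $(M,g)$ be a spin manifold with $R(g)\ge0$, having a Kaluza--Klein end with constants $(r_0,\eta)$. Suppose that $\partial M$ is empty or has $H\ge0$, as is the case for a minimal boundary. If
\[
\lambda r_0\le c_0\;,
\]
then $m\ge0$. Equality holds only if $(M,g)$ is isometric to $\R^n\times T$.
\end{Theorem}

\begin{Remark}
Some bound on $\lambda r_0$ is necessary. The metric
\[
U^{-1}dr^2+U\,dy^2+r^2g_{S^2}\;,\qquad U=(1-a/r)(1+3a/r)\;,\qquad r\ge a\;,
\]
belongs to the family in \cite{BH}. It is scalar flat, and smooth on $\R^2\times S^2$ when $y$ has period $\beta=\pi a$. Its mass is $-a\beta/2$. Since $1\le U\le\frac43$ for $r\ge2a$, we may take $\eta=\frac34$ and $\lambda r_0=2$.
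\end{Remark}

\begin{Remark}
Maximal initial data with non-negative energy density have $R(g)\ge0$, so the theorem also applies to their ADM energy.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{T1}]
Rescale so that $r_0=1$, and take $\rho$ and $f$ from Lemma~\ref{Lgauge}. Put $K=M\setminus\{r>\rho\}$, $\Sigma=\Sigma_\rho$ and $\Sigma'=\partial M$. Extend $f$ to a compactly supported Lipschitz function on $\{r\ge\rho\}$, and put $\vartheta=dy+df$ there. The constant $\mu=\mu(n,k,\eta)$ will be fixed below, and we take $c_0=c_1\mu$. With $\Omega\subset K$ as in \S\ref{S4}, combine the two equations \eqref{two} by defining
\[
\cL_\pm=\begin{cases}\cD-\lambda\epsilon\mp i\mu1_\Omega&\text{on }K\;,\\ \cD-i\lambda\gamma(\vartheta)&\text{on }M\setminus K\;,\end{cases}
\]
with the boundary condition $i\gamma(\nu)\Psi=\pm\Psi$ on $\partial M$. The two problems are adjoint to each other.

Let $\chi$ be a smooth function which vanishes on $K$ and equals one for large $r$. Put $\no=\nabla-i\lambda\chi\,dy$, and define $\HH$ as in Theorem~\ref{TBC}. By \eqref{Hardy}, $\|\no\psi\|_{L^2}$ controls the $L^2$ norm of $\psi/r$ on $\Mext$. Let $\Psi_\infty=\chi e^{i\lambda y}\Phi$, in a spin frame which covers the orthonormal frame $(g^{-1/2})^{ab}\partial_b$. This is a section of $S^{\oplus p}$ with values in $\cC$, and $\no\Psi_\infty\in L^2$.

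\emph{The a priori estimate.} Suppose $\Psi=t\Psi_\infty+\psi$ solves $\cL_\pm\Psi=0$ with its boundary condition, where $t\in\{0,1\}$ and $\psi\in\HH$. Define $\hn$ using $\omega=\omega_\Psi$ on $K$ and $\omega=\vartheta$ on $M\setminus K$, and let $\cE=\int_M|\hn\Psi|^2<\infty$.

Outside $K$ the form $\vartheta$ is closed, so $\hn$ is locally gauge equivalent to $\nabla$. For smooth compactly supported $\psi$, identity \eqref{SL} and Witten's evaluation of the term at infinity (see \cite{Dai04} or \cite[Lemma~2.1]{Dai26}) give
\[
4\pi m\,t^2\ge\int_{M\setminus K}\left(|\hn\Psi|^2-|\hD\Psi|^2\right)+B_\vartheta(\Psi)\;.
\]
The right side is continuous on $\HH$, so this holds also for our solution. Now $\hD\Psi=0$ outside $K$, and Proposition~\ref{PSL} yields
\begin{equation}\label{T1a}
4\pi m\,t^2\ge\frac\delta2\,\cE-2\mu\oint_\Sigma\left(q^2+|\Psi|^2|\omega_\Psi^\top-\vartheta|^2\right)\;.
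\end{equation}

We claim that the boundary integral is at most $C\cE$, with $C=C(n,k,\eta)$. For large $r$, both $q$ and $\big||\Psi|-t\big|$ are bounded by $|\psi|$. Thus \eqref{Hardy} and Lemma~\ref{LKato} give
\[
\oint_\Sigma\left(q^2+(|\Psi|-t)^2\right)\le C\cE\;.
\]
This proves the claim for $t=0$, since $\omega_\Psi$ and $\vartheta$ are bounded. For $t=1$ let
\[
\alpha=X/\max(1,|\Psi|^2)\;.
\]
This is a Lipschitz function of $\Psi$, so $|\nabla\alpha|\le C|\hn\Psi|$ and $|\alpha-dy|\le C|\psi|+O(r^{-\tau})$. Hence $\alpha\in\cV$, and $\oint_\Sigma|\alpha^\top-\vartheta|^2\le C\cE$ by Lemma~\ref{Lgauge}. The claim follows, because
\[
|\Psi|\,|\omega_\Psi^\top-\vartheta|\le|\alpha^\top-\vartheta|+C\big||\Psi|-1\big|\;.
\]
We now fix $\mu$ so that $2\mu C\le\delta/4$. Then \eqref{T1a} becomes
\begin{equation}\label{T1b}
4\pi m\,t^2\ge\frac\delta4\int_M|\hn\Psi|^2\;.
\end{equation}

\emph{Existence.} For $t=0$, \eqref{T1b} shows that $|\Psi|$ is constant, hence zero. So neither problem has a kernel in $\HH$. The operators $\cL_\pm$ differ from $\gamma_a\no_a$ by bounded terms of compact support, and $d(\chi\,dy)$ also has compact support. The remaining hypothesis of Theorem~\ref{TBC}(2) therefore follows from the Schr\"odinger--Lichnerowicz identity for $\no$, using $R(g)\ge0$ and $H\ge0$. We obtain $\psi\in\HH$ which satisfies the boundary condition and $\cL_+\psi=-\cL_+\Psi_\infty$. Now \eqref{T1b} with $t=1$ shows that $m\ge0$.

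\emph{Equality.} If $m=0$ then $\hn\Psi=0$. By Lemma~\ref{LKato}, $|\Psi|$ and $q$ are constant, so $|\Psi|=1$ and $q=0$. Thus $Y=0$, and the boundary condition forces $\partial M=\emptyset$.

If $u\in\Spin(N)$ maps $\Phi$ to a multiple of itself, then $u$ acts on $S_0$ as a scalar, and so it covers the identity of $SO(N)$. Hence $e^{i\theta}u\Phi$ determines the rotation covered by $u$, and $\Psi$ determines an orthonormal frame on $M$. This frame is parallel by Lemma~\ref{LKato}. Consequently $M=\R^N/\Gamma'$, where $\Gamma'$ is a discrete group of translations, and the volume growth shows that $\Gamma'$ has rank $k$. The parallel coframe differs from the Cartesian one by a field in $rL^2$, so the two have the same periods on $T$. The fundamental group of the end of $\R^N/\Gamma'$ maps onto $\Gamma'$, and therefore $\Gamma'=\Gamma$.
\end{proof}

We turn to the quasi-local problem. Let $B\subset\R^n$ be a compact convex body whose boundary is smooth with positive principal curvatures, and let $H_0$ be the mean curvature of $\partial B\times T$ in $\R^n\times T$. Now $\lambda$ refers to the spin structure induced on $\partial B\times T$.

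\begin{Theorem}\label{T2}
There is $c_2=c_2(B,k)>0$ with the following property. Let $(M,g)$ be a compact spin manifold with $R(g)\ge0$. Suppose that one boundary component is isometric to $\partial B\times T$ and has $H>0$, and that $H\ge0$ on any other components. If $\lambda\le c_2$, then
\begin{equation}\label{BY}
\oint_{\partial B\times T}H\le\oint_{\partial B\times T}H_0\;,
\end{equation}
with equality only if $(M,g)$ is isometric to $B\times T$.
\end{Theorem}

\begin{Remark}
Let $B\subset\R^3$ be the unit ball and $T$ a circle of length $\beta$. The region $r\le1$ of the Euclidean Schwarzschild metric with mass parameter $a<\frac12$ has
\[
\beta=8\pi a\sqrt{1-2a}\;,\qquad H=\frac{2-3a}{\sqrt{1-2a}}\;.
\]
Here $H>H_0=2$ exactly when $a>\frac49$. Thus \eqref{BY} fails for every $\beta<32\pi/27$, which is York's transition \cite{York}. Whether it holds for all larger $\beta$ is not decided by our argument.
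\end{Remark}

\begin{proof}[Proof of Theorem~\ref{T2}]
We first attach a quasi-spherical collar, following Bartnik \cite{Bartnik93} and Shi and Tam \cite{ST}. We then adapt a boundary calculation of Hijazi and Montiel \cite{HM}.

\emph{The collar.} In this proof $r\ge0$ denotes the distance from $B$. Let $\Sigma_r\subset\R^n\times T$ be its level sets, with metric $g_r$, mean curvature $H_0$ and scalar curvature $R_r>0$. In the metric $v^{-2}dr^2+g_r$ these hypersurfaces have mean curvature $vH_0$, and the scalar curvature vanishes if
\begin{equation}\label{QS}
H_0\,\partial_rv=-\Delta_{g_r}(v^{-1})+\tfrac12R_r\,(v^{-1}-v)\;.
\end{equation}
We take $v=H/H_0$ at $r=0$. The maximum principle keeps $v$ between $\min(1,\min v|_{r=0})$ and $\max(1,\max v|_{r=0})$. The equation is then uniformly parabolic on bounded intervals, and has a smooth solution for all $r$, as in \cite{ST}.

Put $\kappa(r)=\frac12\min_{\Sigma_r}(R_r/H_0)$. This is asymptotic to $(n-2)/(2r)$, so there is $\rho=\rho(B)$ with $\int_0^\rho\kappa\,dr=\log4$. At a minimum of $v$ on $\Sigma_r$ where $v<1$, \eqref{QS} gives $\partial_r(1-v^2)\le-2\kappa(1-v^2)$. Hence
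\begin{equation}\label{vlow}
v^2\ge\tfrac{15}{16}\qquad\text{on }\Sigma_\rho\;.
\end{equation}
Let $F(v)=v+v^{-1}-2\ge0$, and define
\[
E(r)=\oint_{\Sigma_r}H_0(1-v)\;,\qquad W(r)=\oint_{\Sigma_r}H_0F(v)\;.
\]
We must show that $E(0)\ge0$. The $r$-derivative of $H_0$ times the area element is $R_r$ times the area element. Also $F$ is convex, and
\[
F'(v)(v^{-1}-v)=-(1+v^{-1})^2F(v)\le-F(v)\;.
\]
Using \eqref{QS} and integrating by parts, we find
\[
E'=-\frac12\oint_{\Sigma_r}R_rF(v)\le-\kappa W\;,\qquad W'\le\frac12\oint_{\Sigma_r}R_rF(v)=-E'\;.
\]
On $[0,\rho]$ the function $G(r)=E(\rho)+W(\rho)-E(r)$ therefore satisfies $G\le W$ and $G'\ge\kappa W\ge\kappa G$. Thus $G(0)\le\frac14G(\rho)=\frac14W(\rho)$, that is,
\begin{equation}\label{collar}
E(0)\ge E(\rho)+\tfrac34W(\rho)\;.
\end{equation}

\emph{The boundary value problem.} Let $K$ be the union of $M$ and the collar $0\le r\le\rho$. Put $\Sigma=\Sigma_\rho$ and $\vartheta=dy$, and let $\Sigma'$ be the rest of $\partial K$. Hypotheses~\ref{H} hold, and from now on $H=vH_0$ is the mean curvature of $\Sigma$. Identify spinors along $\Sigma$ with those of $\R^n\times T$, with the same $\gamma(\nu)$ and the same intrinsic connection. The operator
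\[
\cD_\Sigma=\cA+\tfrac12H-i\lambda\gamma(\nu)\gamma(dy)
\]
is intrinsic and symmetric, and it anticommutes with $\gamma(\nu)$. We have
\[
B_\vartheta(\Psi)=\oint_\Sigma\left(\ip{\Psi}{\cD_\Sigma\Psi}-\tfrac12H|\Psi|^2\right)\;.
\]
Computing in flat space gives $\cD_\Sigma\Psi_0=\frac12H_0\Psi_0$, so $\cD_\Sigma P_+\Psi_0=\frac12H_0P_-\Psi_0$. Since $Y=0$ on $\cC$, we also have $|P_\pm\Psi_0|^2=\frac12$.

Let $\Psi$ solve \eqref{core} with the upper sign, and with $P_+\Psi=tP_+\Psi_0$ on $\Sigma$, where $t\in\{0,1\}$. Put $\Xi=P_-\Psi-tv^{-1}P_-\Psi_0$. Completing the square,
\begin{align}
B_\vartheta(\Psi)&=\oint_\Sigma\left(tH_0\ip{P_-\Psi}{P_-\Psi_0}-\tfrac12H|P_-\Psi|^2-\tfrac14t^2H\right)\nonumber\\
&=\frac{t^2}4\left(2E(\rho)+W(\rho)\right)-\frac12\oint_\Sigma H|\Xi|^2\;.\label{T2a}
\end{align}
By \eqref{alg2} and \eqref{vlow},
\[
q^2+|\Psi|^2|\omega_\Psi^\top-dy|^2\le C|\Psi-t\Psi_0|^2\le C\left(|\Xi|^2+t^2F(v)\right)\;,
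\]
with $C=C(N)$. Take $\mu$ to be a sufficiently small multiple of $\min_\Sigma H_0$, depending only on $N$, and put $c_2=c_1\mu$. The error term in \eqref{main} is then at most $\frac14\oint_\Sigma H|\Xi|^2+\frac1{16}t^2W(\rho)$. Combining \eqref{main} with \eqref{T2a}, we obtain
\begin{equation}\label{T2b}
t^2\left(E(\rho)+\tfrac58W(\rho)\right)\ge\delta\int_K|\hn\Psi|^2+\frac12\oint_\Sigma H|\Xi|^2\;.
\end{equation}

For $t=0$ this shows that $|\Psi|$ is constant and vanishes on $\Sigma$, so $\Psi=0$. The same argument applies to the adjoint problem, which has the lower sign in \eqref{core} and $P_-\Psi=0$ on $\Sigma$, since then again $B_\vartheta(\Psi)=-\frac12\oint_\Sigma H|\Psi|^2$. Theorem~\ref{TBC}(1) now provides a solution with $t=1$. By \eqref{collar} and \eqref{T2b},
\[
E(0)\ge\tfrac18W(\rho)+\delta\int_K|\hn\Psi|^2+\frac12\oint_\Sigma H|\Xi|^2\ge0\;.
\]

\emph{Equality.} If $E(0)=0$ then $\hn\Psi=0$ in $K$, while $v=1$ and $\Psi=\Psi_0$ on $\Sigma$. Hence $E(\rho)=E(0)$, and the formula for $E'$ shows that $v\equiv1$ in the collar. As in the proof of Theorem~\ref{T1}, $\Sigma'$ is empty and $\Psi$ determines a parallel orthonormal frame on $K$. Attach the flat region $\{r\ge\rho\}$ along $\Sigma$. The frame extends continuously by the Cartesian frame. Its dual one-forms are closed, so they provide local Euclidean coordinates whose transition maps are translations. The resulting complete manifold is $\R^n\times T$, by the argument given before, and $M$ is the complement in it of $\{r>0\}$. Thus $M$ is isometric to $B\times T$.
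\end{proof}

\end{document}
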